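\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\CPF}{\mathrm{CPF}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Dih}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sig}{sig}

\begin{document}
\title{Dihedral sieving and cluster parking functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an irreducible finite real reflection group with Coxeter number $h$. We prove that the homology of its complex of $m$-cluster parking functions is isomorphic, equivariantly for $W$ and the dihedral group of order $2(mh+2)$, to the homology of the Milnor fibre of an invariant polynomial. The Fomin--Reading rotation corresponds to the monodromy, and a reflection corresponds to complex conjugation. The traces of rotations and reflections are therefore given by the graded character and the signature character of a module over the rational Cherednik algebra. In type A we deduce Josuat-Verg\`es's $q,t$-dihedral sieving conjecture on diagonal coinvariants, together with its extension to all $m$.
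\end{abstract}
\maketitle

\section{Introduction and Background}

A polynomial exhibits the \emph{cyclic sieving phenomenon} of Reiner, Stanton, and White \cite{RSW} when its values at roots of unity count the fixed points of a cyclic group action. Rao and Suk \cite{RS} extended this notion to dihedral groups. In the form needed here, a symmetric polynomial in $q,t$ is evaluated at the eigenvalues of an element of $O(2)$, that is, at $(\zeta,\zeta^{-1})$ for a rotation and at $(1,-1)$ for a reflection. One hopes to explain such identities by a representation. This paper does so for the dihedral symmetry of generalized cluster complexes.

Let $W$ be an irreducible finite reflection group of rank $r\geq 2$ on a Euclidean space $V_\R$. Let $V$ be the complexification, with bilinear form $\langle\,,\rangle$. Split the simple reflections into two sets $B_0,B_1$ of commuting reflections, with products $c_\circ,c_\bullet$. The Coxeter element $c=c_\bullet c_\circ$ has order $h$. Define \emph{blocks} $B_j$ for all integers $j$ by $B_{j+2}=cB_jc^{-1}$. By Steinberg \cite{St}, $B_{j+h}=B_j$, and any $h$ consecutive blocks partition the reflections of $W$. We write $\ell$ for reflection length and $\leq$ for the absolute order.

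Fix $m\geq 0$ and put $N=mh+2$. The \emph{generalized cluster complex} of Fomin and Reading \cite{FR} has the following description \cite{BW,Tz}. Its vertices are the pairs $(j,t)$ with $0\leq j<N$ and $t\in B_j$. For a set $f$ of vertices, let $\pi(f)$ be the product of its reflections in decreasing order of $j$. Then $f$ is a face when $\ell(\pi(f))=|f|$ and $\pi(f)\leq c$.

Let $W_f$ be the smallest parabolic subgroup containing $\pi(f)^{-1}c$. The complex $\CPF^{(m)}$ of \emph{cluster parking functions} has as faces the pairs $(f,wW_f)$, ordered by inclusion of $f$ and reverse inclusion of cosets. It was introduced by Douvropoulos and Josuat-Verg\`es \cite{DJV}, who proved that its reduced homology is concentrated in degree $r-1$. The group $W$ acts on it, and the quotient is the cluster complex. For $W=\mathfrak S_n$ a face is a dissection of the $N$-gon into cells, where each cell has $mk+2$ sides for some $k\geq1$ and carries a $k$-element set, and these sets partition $[n]$.

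The dihedral group $\Dih_N$ of order $2N$ acts on the cluster complex. Josuat-Verg\`es \cite[Theorem 1.2]{JV} showed that this action lifts to $\CPF^{(m)}$, commuting with $W$, and that the lifts of the generators are unique up to central elements of $W$. We fix the lifts in Section 2.

Cyclic sieving on cluster complexes was proved by case-by-case counting in \cite{RSW,EF}. Rhoades \cite{Rh} sought representation theoretic proofs, and found them for multidissections in types A and B/C. Stier, Wellman, and Xu \cite{SWX} related the dihedral action on clusters to $q,t$-Catalan numbers. Josuat-Verg\`es \cite[Conjectures 1.3 and 1.4]{JV} then conjectured that in type A, for $m=1$, the homology of $\CPF^{(m)}$ is the ring of diagonal coinvariants up to a sign character of $\Dih_N$. He asked for versions for all $m$ and all $W$. The part concerning rotations was proved by Pouillart in types A and B (see \cite[Section 1.3]{JV}). The part concerning reflections, which is where both parameters $q,t$ are needed, remained open.

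We let $\Dih_N$ act on $V$ by the maps $x\mapsto\zeta x$ and $x\mapsto\zeta\bar x$ with $\zeta^N=1$. There is a real $W$-invariant polynomial $P$ of degree $N$ for which
\[
L=\C[V]/(\grad P)
\]
is the irreducible module of dimension $(mh+1)^r$ over the rational Cherednik algebra at parameter $m+1/h$ \cite{BEG,Go,FS}. We recall $P$, and fix its sign, in Section 4. Let $F=\{x\in V: P(x)=1\}$ be its Milnor fibre. Homology has complex coefficients throughout.

\begin{thm}\label{main}
Let $m\geq 1$. For every $g\in W\times\Dih_N$, the fixed point sets of $g$ in $\CPF^{(m)}$ and in $F$ have the same Euler characteristic. Consequently
\[
\widetilde H_{r-1}(\CPF^{(m)})\cong \widetilde H_{r-1}(F)
\qquad\text{as $W\times\Dih_N$-modules.}
\]
\end{thm}

The real form of $L$ carries the residue form, which is nondegenerate, symmetric and $W$-invariant. Split it into $W$-stable positive and negative definite parts $L^\pm$, and put $\sig(w)=\tr(w|L^+)-\tr(w|L^-)$. We will see that, up to one global sign, $\sig$ is also the signature character of the contravariant form of $L$.

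\begin{thm}\label{char}
Let $m\geq1$, $w\in W$ and $\zeta=e^{2\pi i a/N}$. On $\widetilde H_{r-1}(\CPF^{(m)})$,
\begin{enumerate}
\item the element $x\mapsto \zeta wx$ has trace $\det(w)\,\zeta^{r}\sum_k\tr(w|L_k)\zeta^k$;
\item the element $x\mapsto \zeta w\bar x$ has trace $\det(w)\,(-1)^{ar}\sig(w)$.
\end{enumerate}
\end{thm}

In $\C[x_1,y_1,\dots,x_n,y_n]$, let $\mathcal I$ be the ideal generated by the $\mathfrak S_n$-invariants without constant term, and let $\mathcal J$ be the ideal generated by the alternants. Put $\DR_n^{(m)}=\det^{m-1}\otimes\,\mathcal J^{m-1}/\mathcal I\mathcal J^{m-1}$. For $m=1$ this is the ring of diagonal coinvariants. The group $\Dih_N\subset O(2)$ acts on each pair $(x_j,y_j)$.

\begin{thm}\label{typeA}
Let $W=\mathfrak S_n$ with $n\geq3$, and let $m\geq1$. Let $\Sigma$ be the linear character of $\Dih_{N}$ with value $(-1)^{n-1}$ on a generating rotation and value $(-1)^{m\binom n2}$ on a reflection preserving a side of the $N$-gon. Then
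\[
\widetilde H_{n-2}(\CPF^{(m)})\otimes\Sigma\cong\DR_n^{(m)}
\qquad\text{as $\mathfrak S_n\times\Dih_{N}$-modules.}
\]
\end{thm}

The case $m=1$ is the conjecture of Josuat-Verg\`es.

The proofs of Theorems \ref{main} and \ref{char} treat all $W$ at once. In Section 2 we embed the cone over $\CPF^{(m)}$ in $V$, using the eigenvalues of a matrix $U(x)$ from Saito's flat structure. In Section 3 we show that multiplying a vector field by $U$ and inserting $h$ blocks into the cluster complex are governed by the same operator. In Section 4 we solve the resulting recursion, and Section 5 treats type A.

Several ideas come from earlier work. The matrix $U$ is multiplication by the Euler field of a Frobenius manifold \cite{Sa,Du}. Its spectrum is the Lyashko--Looijenga map, which Bessis \cite{Be} related to factorizations of $c$ and which Douvropoulos \cite{Do} applied to cyclic sieving. Our index computations are in the spirit of M.-H. Schwartz's radial vector fields. Orlik found Milnor fibre models for the Coxeter complexes of Shephard groups (see \cite{ORS}), and Chapoton \cite{Ch} proposed links between Catalan posets and quasi-homogeneous singularities.

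\section{Geometric Realization}

A \emph{flat} is an intersection of reflecting hyperplanes in $V$, and $X_x$ denotes the smallest flat containing $x$. Choose $v_0\neq0$ with $cv_0=e^{2\pi i/h}v_0$ and $\bar v_0=c_\circ v_0$, and put $v_\vartheta=e^{i\vartheta/h}v_0$ for $\vartheta\in\R$. These vectors are regular. If $\alpha$ is a root of a reflection in $B_j$, then
\begin{equation}\label{phase}
\langle\alpha,v_0\rangle^2\in -e^{-2\pi ij/h}\,\R_{>0}.
\end{equation}
For $j=0,1$ this follows from $c_\circ v_0=\bar v_0$ and $c_\bullet v_0=e^{-2\pi i/h}\bar v_0$. The other cases follow by applying $c$.

Let $t_1=\langle x,x\rangle,t_2,\dots,t_r$ be real flat basic invariants, of degrees $d_1\leq\dots\leq d_r=h$, normalized by $t_r(v_0)=-1$. They are coordinates on $V/W$. Let $e$ be the unit vector in the $t_r$ direction. Let $J$ be the Jacobian matrix of the $t_k$ in an orthonormal basis of $V_\R$. Then $G=JJ^{T}$ is a polynomial matrix on $V/W$ whose determinant defines the discriminant. Flatness means that $\eta=\partial G/\partial t_r$ is a constant invertible matrix \cite{Sa,Du}. Define
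\[
U(x)=J^T\eta^{-1}J\in\mathrm{End}(V).
\]
This matrix is symmetric, $W$-equivariant, and homogeneous of degree $h$, with real coefficients. It has the same characteristic polynomial as $\eta^{-1}G$, and $G(y-\lambda e)=G(y)-\lambda\eta$. So if $x$ lies over $y\in V/W$, the eigenvalues of $U(x)$ are the $\lambda$ for which $y-\lambda e$ is in the discriminant. We call them the \emph{eigenvalues} of $x$ or $y$, and their multiset the \emph{spectrum}.

Remove from the $\lambda$-plane the origin and the segments joining it to the eigenvalues of $y$. Write $\lambda=\rho e^{i\vartheta}$ on the universal cover of what remains. The map $\lambda\mapsto y-\lambda e$ has a unique lift $\tilde y(\vartheta,\rho)\in V$ with $\rho^{-1/h}\tilde y(\vartheta,\rho)\to v_\vartheta$ as $\rho\to\infty$. The \emph{label} of the angle $\vartheta$ is the $w\in W$ with $\tilde y(\vartheta^+,\rho)=w\,\tilde y(\vartheta^-,\rho)$ for small $\rho$. Put $x_y=\lim_{\rho\to0}\tilde y(0^-,\rho)$.

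We have $\tilde y(\vartheta+2\pi,\rho)=c\,\tilde y(\vartheta,\rho)$. So the nontrivial labels $w_1,\dots,w_k$ in $[0,2\pi)$, listed by increasing angle, satisfy $c=w_k\cdots w_1w_0$, where $w_0$ is the monodromy around the origin. The same construction attaches a monodromy to each distinct eigenvalue along any system of disjoint paths from the eigenvalues to infinity.

\begin{thm}[{Bessis \cite[Sections 5--7, Theorem 7.20]{Be}}]\label{bessis}
The map from $y$ to its spectrum is finite. Fix a spectrum and a system of paths. The monodromies give a bijection from the points $y$ with this spectrum to the ordered factorizations of $c$ having one factor for each distinct eigenvalue, of length equal to its multiplicity. The stabilizer of the endpoint of a lifted path is the smallest parabolic subgroup containing the corresponding factor.
\end{thm}

We may therefore move the eigenvalues and paths while keeping the factors, and $y$ moves continuously. When eigenvalues merge, finiteness shows that $y$ tends to the point whose factor is the product of theirs. If the multiplicity of $0$ is unchanged, the motion lifts uniquely to $V$ with constant stabilizer.

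Uniqueness of $\tilde y$ gives the following rules. If $w$ is the label at $\vartheta$, then $cwc^{-1}$ is the label at $\vartheta+2\pi$. Multiplying $x$ by $e^{i\varphi}$ moves $w$ to the angle $\vartheta+h\varphi$. Conjugating $x$ turns it into the label $c_\circ w^{-1}c_\circ$ at $-\vartheta$.

For a function $\phi$ holomorphic near $0$ and near the spectrum of $x$, with $\phi(0)=0$, put
\[
\xi_\phi(x)=\big(\phi(u)/u\big)\big|_{u=U(x)}\;x .
\]

\begin{lem}\label{U}
The matrix $U(x)$ vanishes on $X_x^\perp$ and is an automorphism of $X_x$. Along the flow of $\xi_\phi$, the eigenvalues move by $\dot u=h\phi(u)$. In particular $\xi_\phi(x)=0$ if and only if $\phi$ vanishes on the spectrum of $x$.
\end{lem}

\begin{proof}
The matrix $J$ has kernel $X_x^\perp$, and $J^T$ has image $X_x$. By Theorem \ref{bessis} the eigenvalue $0$ has multiplicity $\operatorname{codim}X_x$. This proves the first claim.

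It suffices to prove the second where the eigenvalues are distinct. Let $u$ be one of them and let $p$ be the column of the $\partial u/\partial t_k$. Then $p$ is conormal to the discriminant at $y-ue$. The columns of $G$ are tangent to the discriminant, so $(G-u\eta)p=0$. Hence $\grad u=J^Tp$ is an eigenvector of $U$ with eigenvalue $u$. As $U$ is symmetric and $\langle\grad u,x\rangle=hu$, we get $\langle \grad u,\xi_\phi\rangle=h\phi(u)$. The last claim follows because only finitely many points have a given spectrum.
\end{proof}

For $\epsilon=\pm$, let $B_m^\epsilon(\vartheta)$ be the set of reflections whose roots satisfy
\[
\epsilon\,\langle\alpha,v_\vartheta\rangle^2e^{im\vartheta}=\epsilon\,\langle\alpha,v_0\rangle^2e^{i(m+2/h)\vartheta}<0 .
\]
By \eqref{phase}, $B_m^+(2\pi j/N)=B_j$, and $B_m^+(\vartheta)$ is empty at all other angles. Let $K_m^\epsilon$ be the set of $x\in V$ whose label at every angle $\vartheta$ is a product of distinct reflections in $B_m^\epsilon(\vartheta)$. The rules above show that $K_m^\epsilon$ is stable under $W\times\Dih_N$, and that $K_m^{-\epsilon}=e^{\pi i/N}K_m^\epsilon$.

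\begin{prop}\label{embed}
The set $K_m^+$ is $W$-equivariantly homeomorphic to the cone over $\CPF^{(m)}$, and $\Dih_N$ acts on it simplicially.
\end{prop}

\begin{proof}
Let $x\in K_m^+$ lie over $y$. By Theorem \ref{bessis}, the labels in $[0,2\pi)$ form a face $f$ of the cluster complex. The only reduced factorizations of a product of reflections from one block come from grouping and reordering its factors. So each vertex of $f$ is attached to an eigenvalue on its ray, and we take the modulus of that eigenvalue as its coordinate. By Theorem \ref{bessis}, every face with positive coordinates arises from exactly one $y$. The points over $y$ are the $wx_y$, indexed by the cosets $wW_f$. When a coordinate tends to $0$ its vertex is deleted, and $x_y$ varies continuously. The resulting bijection from the cone is continuous and proper. Finally, $\Dih_N$ permutes the cells and their coordinates.
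\end{proof}

This is the action that we use. On the cluster complex, $e^{-2\pi i/N}$ shifts the block index by $-h$, and conjugation negates it and conjugates by $c_\circ$. These are the generators $\mathcal R$ and $\mathcal S$ of \cite{JV}. So our action is that of \cite{JV} up to the center of $W$.

\begin{lem}\label{zero}
We have $K_0^+=V_\R$ and $K_0^-=iV_\R$. Their open cells are the faces of the Coxeter arrangement.
\end{lem}

\begin{proof}
For $m=0$ the cluster complex is the simplex on $B_0\sqcup B_1$. Let $y$ be in its open cell. Conjugation preserves the eigenvalues and their labels, so $\bar y=y$. Thus for small $\rho$ the point $\tilde y(0^+,\rho)$ equals both $c_\circ\overline{\tilde y(0^-,\rho)}$ and $c_\circ\tilde y(0^-,\rho)$. So $x_y$ is real, and $K_0^+\subseteq V_\R$. The regular part of $K_0^+$ is closed in the regular part of $V_\R$, and it is open there by invariance of domain. Hence $K_0^+=V_\R$. Each open cell has constant stabilizer and the dimension of its flat. It is thus a connected component of the set of real points with that stabilizer.
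\end{proof}

\section{Two Recursions}

Throughout this section $g$ is a map of one of two kinds, with $w\in W$.
\begin{itemize}
\item \emph{Rotation type}: $gx=\zeta wx$ for a root of unity $\zeta$. We let $s$ be the order of $\zeta^h$, and we consider only those $m$ with $\zeta^{mh+2}=1$.
\item \emph{Reflection type}: $gx=w\bar x$. We put $s=1$ and allow all $m$.
\end{itemize}
In both cases $g$ preserves $K_m^\epsilon$ and $K_{m+s}^\epsilon$, and $U(x)^s$ commutes with $g$ for $x\in V^g$. In reflection type, $V^g\cap X_x$ is a real form of $X_x$ for $x\in V^g$, because $g^2=w^2$ fixes $x$ and hence fixes $X_x$ pointwise.

A \emph{stratum} is a connected component of the set of $x\in V^g$ with a given flat $X_x$. A \emph{weight} is a function $V^g\to\mathbb Q$ which is constant on strata.

Let $Y$ be the intersection of $V^g$ with a flat. A continuous vector field $v$ on $Y$ is \emph{stratified} if $v(x)\in Y\cap X_x$ for all $x$. A continuous map $A:Y\to\mathrm{End}_\R(Y)$ is \emph{admissible} if $A(x)$ restricts to an automorphism of $Y\cap X_x$ for all $x$. By Lemma \ref{U}, $U^s$ is admissible, and in reflection type so is $\bar U$. If $v$ is stratified and $A$ is admissible, then $Av$ and $v$ have the same zeros. For $z\in Y$ define
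\[
\psi_A(z)=\text{the index at $z$ of the vector field }x\mapsto A(x)(x-z)\text{ on }Y,
\]
and extend $\psi_A$ by zero to $V^g$. Homotopy invariance of the index shows that $\psi_A$ is a weight, and that it is unchanged by admissible homotopies of $A$.

\begin{lem}\label{product}
Let $v$ be stratified near $z\in Y$. Write $x=x_0+x_\perp$ with $x_0\in X_z$ and $x_\perp\in X_z^\perp$. Suppose that $\operatorname{Re}\langle v(x),\bar x_\perp\rangle>0$ whenever $x_\perp\neq0$. Suppose also that $z$ is an isolated zero of $v|_{Y\cap X_z}$, of index $\iota$. Then $Av$ has index $\iota\,\psi_A(z)$ at $z$.
\end{lem}

\begin{proof}
Near $z$, the flat $X_x$ contains $X_z$ and depends only on $x_\perp$. So we may deform $v$ linearly to $v(x_0)+x_\perp$, and $A(x)$ to $A(z+x_\perp)$, without creating zeros. The result is the composite of $x\mapsto v(x_0)+x_\perp$, of index $\iota$, with $x_0+x_\perp\mapsto A(z+x_\perp)(x_0+x_\perp)$. The case $v=x-z$ shows that the second map has index $\psi_A(z)$.
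\end{proof}

\begin{lem}\label{radial}
Suppose that $\phi'(0)>0$ and that $\phi$ has a simple zero at every eigenvalue of $z\in Y$. Then $z$ is a nondegenerate zero of $\xi_\phi$. If $\xi_\phi$ commutes with $g$, then $A\xi_\phi$ has index $\iota\,\psi_A(z)$ at $z$. Here $\iota=1$ in rotation type. In reflection type, $\iota$ is the sign of $\prod\phi'(u)$, the product being over the nonzero eigenvalues of $z$ with multiplicity.
\end{lem}

\begin{proof}
Let $\phi_z$ equal $u$ near $0$ and $u-u_j$ near each nonzero eigenvalue $u_j$ of $z$. The backward flow of $\xi_{\phi_z}$ contracts nearby spectra to that of $z$. By finiteness it contracts a neighborhood of $z$ uniformly to $z$. Cauchy's estimates then show that all eigenvalues of the derivative $D$ of $\xi_{\phi_z}$ at $z$ have positive real part. Since $D$ commutes with the stabilizer of $z$, it preserves $X_z$ and is a scalar on each irreducible summand of $X_z^\perp$.

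The derivative of $\xi_\phi$ at $z$ is $(\phi/\phi_z)(U(z))\,D$. The first factor is $\phi'(0)$ on $X_z^\perp$ and has eigenvalues $\phi'(u)$ on $X_z$. The normal component of $\xi_\phi$ vanishes on $X_z$, so Lemma \ref{product} applies. The index on $Y\cap X_z$ is the sign of a real determinant, which is as stated.
\end{proof}

We now define the operator that governs both recursions. Let $\mu_s$ be the group of $s$-th roots of unity and let $\delta>0$ be small. For $z\in V^g$, let $Z(z)$ be the finite set of points of $V^g$ near $z$ whose spectrum is obtained from that of $z$ by replacing some zeros by elements of $\delta\mu_s$. Put $\sigma(z')=1$ in rotation type. In reflection type put $\sigma(z')=(-1)^k$, where $k$ is the number of positive real eigenvalues of $z'$, with multiplicity. For a weight $\psi$ define
\[
(\T\psi)(z)=\sum_{z'\in Z(z)}\sigma(z')\psi(z').
\]
This does not depend on $\delta$, since changing $\delta$ moves each $z'$ within its stratum.

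\begin{prop}\label{algrec}
For every admissible $A$ we have $\T\psi_A=\psi_{-AU^s}$.
\end{prop}

\begin{proof}
Both sides vanish off $Y$, so let $z\in Y$. By Lemma \ref{radial}, $\psi_{-AU^s}(z)$ is the index at $z$ of $-AU^s\xi_{\phi_z}=A\xi_\phi$, where $\phi=-u^s\phi_z$. Perturb $\phi$ near $0$ to $(\delta^s-u^s)u$. The perturbed field still commutes with $g$, and by Lemma \ref{U} its zeros in $Y$ near $z$ form the set $Z(z)\cap Y$. The new $\phi'$ equals $\delta^s$ at $0$, equals $-s\delta^s$ on $\delta\mu_s$, and equals $-u_j^s$ at $u_j$. By Lemma \ref{radial}, the zero $z'$ has index $\sigma(z')\psi_A(z')$.
\end{proof}

We turn to the cluster complex. A \emph{window} is a sequence of $h$ or $h+1$ consecutive blocks. Given a window and $w\leq c$, let $\Delta(w)$ be the complex of sets $f$ of pairs $(j,t)$, with $j$ in the window and $t\in B_j$, such that $\ell(\pi(f))=|f|$ and $\pi(f)\leq w$.

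\begin{lem}\label{window}
The complex $\Delta(w)$ is contractible unless $w=1$, or the window has $h+1$ blocks and $w$ is a product of distinct reflections from its last block. In these cases, the faces of $\Delta(w)$ are the sets containing at most one of the two copies of each factor of $w$.
\end{lem}

\begin{proof}
For $h$ blocks and $w\neq1$, the complex $\Delta(w)$ is the complex $X(w)$ of Brady and Watt \cite[Section 7]{BW}, which triangulates a spherical simplex.

For $h+1$ blocks, let $\Delta(w,I)$ be the subcomplex that uses only a subset $I$ of the last block. We show by induction on $|I|$ that it is contractible unless $w$ is a product of distinct elements of $I$. The case $I=\emptyset$ has been treated. Let $t\in I$, and suppose that $w$ is not such a product. If $t\not\leq w$, then $\Delta(w,I)=\Delta(w,I-t)$. Otherwise $\Delta(w,I)$ is the union of $\Delta(w,I-t)$ and a cone over $\Delta(tw,I-t)$, and both of these are contractible by induction.

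In the exceptional cases the only reflections below $w$ are its factors. They occur only in the first and last blocks, which gives the last claim.
\end{proof}

The \emph{centers} of $K_m^\epsilon$ are its points whose nonzero eigenvalues have modulus $1$. There is one for each face, the origin corresponding to the empty face. For a center $z\in V^g$, let $o(z)$ be the number of orbits of $g$ on the vertices of its face. Put
\[
C_m^\epsilon(\psi)=\sum_{\text{centers }z\in V^g}(-1)^{o(z)}\psi(z).
\]
Thus $C_m^+(1)=1-\chi\big((\CPF^{(m)})^g\big)$.

\begin{prop}\label{combrec}
For every weight $\psi$ we have $C_{m+s}^{-\epsilon}(\T\psi)=C_m^\epsilon(\psi)$.
\end{prop}

\begin{proof}
Put $\Phi(\vartheta)=(m+s+2/h)\vartheta$. The \emph{sectors} $|\Phi(\vartheta)-\Phi(2\pi j/s)|\leq\pi$, for $j\in\mathbb Z$, are pairwise disjoint. Let $\kappa:\R\to\R$ collapse the $j$-th sector to $2\pi j/s$ and be affine between sectors. On the closed interval between sectors $j$ and $j+1$ we have $(m+2/h)\kappa(\vartheta)=\Phi(\vartheta)-(2j+1)\pi$, and therefore
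\[
B_{m+s}^{-\epsilon}(\vartheta)=B_m^\epsilon(\kappa(\vartheta)).
\]
The nonempty sets $B^{-\epsilon}_{m+s}(\vartheta)$ in sector $j$ form a window. It has $h$ blocks if $B_m^\epsilon(2\pi j/s)$ is empty. Otherwise it has $h+1$ blocks, and the first and last equal $B_m^\epsilon(2\pi j/s)$.

The left side of the identity is the sum of $(-1)^{o(z)}\sigma(z')\psi(z')$ over centers $z\in V^g$ of $K_{m+s}^{-\epsilon}$ and points $z'\in Z(z)$. Move the eigenvalues of $z'$ by taking each angle $\vartheta$ to $\kappa(\vartheta)$ and the modulus $\delta$ to $1$, both linearly. This motion commutes with $g$. It carries $z'$ within its stratum to a point $\hat z$, so $\psi(z')=\psi(\hat z)$.

Fix $\hat z\in V^g$, and let $w_j$ be its label at $2\pi j/s$ for $0\leq j<s$. We recover $z'$ by splitting each $w_j$ into labels for the rays of the window and one arbitrary factor for the eigenvalue of modulus $\delta$. For that eigenvalue we use a path passing just before the window. By Theorem \ref{bessis}, these splittings correspond to the faces $f$ of the join
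\[
\Delta=\Delta(w_0)*\dots*\Delta(w_{s-1}).
\]
The map $g$ acts simplicially on $\Delta$, and $z'\in V^g$ exactly when $f$ is $g$-stable. The sign $\sigma(z')$ is the same for all such $f$. Indeed, in reflection type it equals $(-1)^{\ell(w_0)}$, because the nonreal eigenvalues in the sector come in pairs. So we must evaluate
\[
\Omega=\sigma(z')\sum_{g\text{-stable }f\in\Delta}(-1)^{\#\{g\text{-orbits on }f\}} .
\]

If $\Delta$ is contractible, then $\Omega=0$ by the Lefschetz fixed point theorem. By Lemma \ref{window}, the only other case is that each $w_j$ is a product of distinct reflections in $B_m^\epsilon(2\pi j/s)$. This says exactly that $\hat z$ is a center of $K_m^\epsilon$. We claim that then each orbit of $g$ on the factors of the $w_j$ contributes a factor $-1$ to $\Omega$.

In rotation type, $g$ takes first copies to first copies. A stable face uses none of the orbit, or all its first copies, or all its last copies. This gives $1-2=-1$.

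In reflection type, $g$ exchanges first and last copies. A fixed factor occurs in no stable face, and contributes $-1$ through $\sigma$. An exchanged pair of factors contributes $+1$ to $\sigma$, and $1-2=-1$ to the sum.

The vertices outside the sectors are unaffected by the motion. So the terms belonging to $\hat z$ add up to $(-1)^{o(\hat z)}\psi(\hat z)$.
\end{proof}

\section{Rotations and Reflections}

Put $v_m^\epsilon(x)=-\epsilon\,\overline{U(x)^mx}$. By Lemma \ref{U} this vector field vanishes only at the origin. It is tangent to $V^g$ for $g$ as in Section 3. We write $\deg$ for the degree of a vector field on a large sphere in $V^g$, with the value $1$ if $V^g=0$.

\begin{prop}\label{degree}
In both types, $C_m^\epsilon(1)=\deg v_m^\epsilon$.
\end{prop}

\begin{proof}
\emph{Reflection type.} We prove by induction on $m$ that
\begin{equation}\label{claim}
\deg(Av_m^\epsilon)=C_m^\epsilon(\psi_A)
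\end{equation}
for both signs $\epsilon$ and all admissible $A$ on $V^g$. The case $A=1$ is the proposition.

Let $m=0$ and $K=K_0^\epsilon$. By Lemma \ref{zero} we can write $x=x'+x''$ with $x'\in K$ and $x''\in iK$, and then $v_0^\epsilon(x)=-x'+x''$. On a chamber of $K$, let $\omega_1,\dots,\omega_r$ be the basis dual to the unit simple roots, and put
\[
b\Big(\sum a_j\omega_j\Big)=\sum a_j(1-a_j)\omega_j .
\]
This defines a continuous field on $K$ commuting with $W$ and $-1$. So $v(x)=b(x')+x''$ is a stratified field on $V^g$. Since $\langle\omega_j,\bar\omega_k\rangle\geq0$, the field $b$ points inward far from the origin. Hence $\deg(Av)=\deg(Av_0^\epsilon)$.

The zeros of $v$ are the $g$-fixed points $z=\sum_{j\in I}\omega_j$. There is one in each $g$-stable face, in the same stratum as its center. The projections to $X_z^\perp$ of the $\omega_j$ with $j\notin I$ are fundamental weights of the stabilizer of $z$, so they have nonnegative inner products. Thus Lemma \ref{product} applies. Along $V^g\cap X_z$, the derivative of $v$ is $-1$ on the $o(z)$-dimensional part in $K$ and $+1$ on the part in $iK$. So $\iota=(-1)^{o(z)}$, which proves \eqref{claim} for $m=0$.

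For the inductive step, note that $v_{m+1}^{-\epsilon}=-\bar Uv_m^\epsilon$. The inductive hypothesis and Propositions \ref{combrec} and \ref{algrec} give
\[
\deg(Av_{m+1}^{-\epsilon})=C_m^\epsilon(\psi_{-A\bar U})=C_{m+1}^{-\epsilon}(\T\psi_{-A\bar U})=C_{m+1}^{-\epsilon}(\psi_{A\bar UU}).
\]
As $U$ is symmetric, $\bar UU$ is positive definite Hermitian on each $X_x$. So the linear homotopy from $\bar UU$ to $1$ is admissible, and $\psi_{A\bar UU}=\psi_A$.

\emph{Rotation type.} The subspaces $Y$ are now complex, and dimensions are complex dimensions. The field $v_m^\epsilon$ is the conjugate of a homogeneous holomorphic map of degree $N-1$. So $\deg v_m^\epsilon=(1-N)^{\dim V^g}$.

Each $Y$ has a single open stratum, so the indicator functions $1_Y$ form a basis of the weights. By Proposition \ref{algrec}, $\T 1_Y$ is a weight. It is supported on $Y$ and equals $1$ on the open stratum. Hence $\T$ is unipotent, and its powers $\T^a$ are defined for $a\in\mathbb Q$ and are polynomial in $a$. For integers $a\geq0$, Proposition \ref{algrec} identifies $(\T^a1_Y)(0)$ with the degree of the holomorphic map $(-U^s)^ax$ on $Y$. Therefore
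\[
(\T^a1_Y)(0)=(1+ash)^{\dim Y}\qquad\text{for all }a\in\mathbb Q.
\]

For $j\geq0$ put $N_j=N+jsh$, and define a linear functional on weights by
\[
E_j(\psi)=C_{m+js}^{(-1)^j\epsilon}(\psi)-\big(\T^{-N_j/(sh)}\psi\big)(0).
\]
Proposition \ref{combrec} gives $E_j=E_0\circ\T^{-j}$. We show that $E_0(1_Y)=0$ by induction on $\dim Y$. The difference $\T^{-j}1_Y-1_Y$ is a combination of the $1_{Y'}$ with $Y'\subsetneq Y$. So by induction
\[
E_0(1_Y)=E_j(1_Y)=C_{m+js}^{(-1)^j\epsilon}(1_Y)-(1-N_j)^{\dim Y}.
\]
The $N_j$-th roots of unity commute with $g$ and act freely on the nonzero centers in $Y$. Hence both terms on the right are congruent to $1$ modulo $N_j$. So $E_0(1_Y)$ is an integer divisible by every $N_j$, and it vanishes. Take $Y=V^g$.
\end{proof}

It remains to compare $U^mx$ with the gradient of $P$. Let $\Lambda$ be the diagonal matrix with entries $(d_k-1)/h$. We write a one-form $\sum p_k\,dt_k$ as a column $p$. We use two facts about flat coordinates.

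First, the differentials of the linear functions on $V$, viewed locally on the regular part of $V/W$, satisfy the Gauss--Manin equation \cite[Lectures 4 and 5]{Du}
\begin{equation}\label{GM}
G\,\partial p/\partial t_r=-\eta\Lambda p .
\end{equation}
Second, for $0\leq\tau\leq1$ define
\[
p_\tau^{(0)}=dt_1,\qquad p_\tau^{(k)}=(k+1/h-\tau\Lambda)^{-1}\eta^{-1}G\,p_\tau^{(k-1)}.
\]
Feigin and Silantyev \cite{FS} proved that $p_1^{(m)}=dP$ for an invariant polynomial $P$ of degree $N$, whose partial derivatives are annihilated by the Dunkl operators at parameter $m+1/h$. This is our polynomial $P$.

Put $\theta_\tau=J^Tp_\tau^{(m)}$. These are real $W$-equivariant polynomial maps of degree $N-1$. We have $\theta_1=\grad P$, and $\theta_0$ is a positive multiple of $U^mx$.

\begin{lem}\label{homotopy}
For $0\leq\tau\leq1$, the map $\theta_\tau$ vanishes only at the origin.
\end{lem}

\begin{proof}
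The case $\tau=0$ follows from Lemma \ref{U}, so let $\tau>0$. Suppose that $\theta_\tau(x)=0$ with $x\neq0$ over $y$. Since $J^Tp_\tau^{(0)}=2x$, there is $k\geq1$ with $J^Tp_\tau^{(k-1)}\neq0$ and $J^Tp_\tau^{(k)}=0$ at $x$.

Put $M=\eta^{-1}G(y)$. Its kernel is $\ker J^T$, of dimension $\operatorname{codim}X_x$, so its eigenvalue $0$ is semisimple. Let $Q$ be the projection onto $\ker M$ along the image of $M$. The vector $p=p_\tau^{(k)}$ lies in $\ker M$, and $(k+1/h-\tau\Lambda)p$ is a nonzero vector in the image of $M$. Hence $p\neq0$ and $Q\Lambda p=\beta p$, where $\beta=(k+1/h)/\tau>1$.

On the line $y-\lambda e$, equation \eqref{GM} reads $p'=(M-\lambda)^{-1}\Lambda p$. This system has a simple pole at $\lambda=0$ with residue $-Q\Lambda$, which has the eigenvalue $-\beta$. So some solution grows like $|\lambda|^{-\beta}$ as $\lambda\to0$ along a ray.

On the other hand, $G(y-\lambda e)^{-1}=O(1/|\lambda|)$. So a ball about $y-\lambda e$ of radius proportional to $|\lambda|$ misses the discriminant. On this ball the linear functions on $V$ are holomorphic and uniformly bounded. By Cauchy's estimates their differentials at $y-\lambda e$ are $O(1/|\lambda|)$. These differentials are all the solutions, which is a contradiction.
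\end{proof}

In particular $P$ has an isolated critical point. Its Jacobian ring is a quotient of the polynomial representation of the Cherednik algebra and has dimension $(mh+1)^r$. So it is the irreducible module of \cite{BEG,Go}.

\begin{proof}[Proof of Theorem \ref{main}]
We first show that for all $g\in W\times\Dih_N$,
\begin{equation}\label{euler}
1-\chi\big((\CPF^{(m)})^g\big)=\deg\big(-\overline{\grad P}\,\big|_{V^g}\big).
\end{equation}
By Lemma \ref{homotopy}, the right side is the degree of $v_m^+$ on $V^g$. For rotations, \eqref{euler} is now Proposition \ref{degree}. The element $x\mapsto e^{2\pi ia/N}w\bar x$ is conjugate to $x\mapsto w\bar x$ by the scalar $e^{\pi ia/N}$. This scalar carries $K_m^\epsilon$ and $v_m^\epsilon$ to $K_m^+$ and $v_m^+$, where $\epsilon=(-1)^a$. So Proposition \ref{degree} applies again.

The field $\overline{\grad P}$ is the Euclidean gradient of the $g$-invariant function $\operatorname{Re}P$. By Khimshiashvili's formula \cite{Kh}, the right side of \eqref{euler} equals $1-\chi(\{\operatorname{Re}P>0\}\cap V^g)$. The maps $x\mapsto P(x)^{-\tau/N}x$, for $0\leq\tau\leq1$, retract $\{\operatorname{Re}P>0\}$ equivariantly onto $F$. This proves the first assertion.

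Both $\CPF^{(m)}$ and $F$ have reduced homology only in degree $r-1$ \cite{DJV,Mi}. By the Lefschetz fixed point theorem, the two homology groups have the same character.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
The trace of $g$ is $(-1)^r$ times either side of \eqref{euler}.

For $g=\zeta w$ the trace is thus $(-1)^{r-d}(mh+1)^d$, where $d=\dim_\C V^g$. The graded trace of $w$ on $L$ is
\[
\frac{\det(1-q^{mh+1}w)}{\det(1-qw)}=\prod_\nu\frac{1-q^{mh+1}\nu^{-1}}{1-q\nu},
\]
where $\nu$ runs over the eigenvalues of $w$. At $q=\zeta$ a factor equals $mh+1$ if $\zeta\nu=1$, and equals $-(\zeta\nu)^{-1}$ otherwise. This gives (1).

Now let $gx=w\bar x$. The space $V^g$ is a real form of $V^{w^2}$, whose dimension has the parity of $r$. Conjugation acts on $V^g$ as $w^{-1}$, with determinant $\det(w)$. So the trace of $g$ is $\det(w)\deg(\theta_0|_{V^g})$. Replacing $\epsilon=+$ by $(-1)^a$ multiplies it by $(-1)^{ar}$.

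It remains to show that $\deg(\theta_0|_{V^g})=\sig(w)$. This is an equivariant form of the theorem of Eisenbud, Levine and Khimshiashvili \cite{EL,Kh}. By Lemma \ref{homotopy}, the real algebras defined by the maps $\theta_\tau+\delta x$ form a flat family with nondegenerate residue forms. So their signature character is constant, and we may compute it for $\theta_0+\delta x$ with $\delta>0$. By Lemma \ref{radial} this map has simple zeros. The associated Hermitian form is
\[
(f,f')\mapsto\sum_z f(z)\overline{f'(\bar z)}/\mathrm{Jac}(z),
\]
summed over the zeros. Hence $\sig(w)$ is the sum of the signs of $\mathrm{Jac}(z)$ over the zeros with $w\bar z=z$.

At such a zero the derivative commutes with $g$. Its determinant on $V^{w^2}$ equals its real determinant on $V^g$. Its determinant on the sum of the other eigenspaces of $w^2$ is positive, because $g$ exchanges the eigenspaces for conjugate eigenvalues and is a quaternionic structure on the $(-1)$-eigenspace. So the sign of $\mathrm{Jac}(z)$ is the index of $z$ in $V^g$, and these indices add up to the degree.
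\end{proof}

The contravariant form on $L$ is $W$-equivariantly isometric to the Gaussian form, for which multiplication operators are self-adjoint \cite[Section 4]{ES}. The Gaussian form is therefore the residue form twisted by an invariant unit of $L$. Deforming this unit to its constant term shows that the contravariant form has signature character $\pm\sig$.

\section{Type A}

Let $W=\mathfrak S_n$ with $n\geq3$, so that $r=n-1$ and $h=n$. The center of $W$ is trivial. By the uniqueness in \cite[Theorem 1.2]{JV}, $\Dih_N$ acts on labelled dissections through the symmetries of the polygon.

The bigraded Frobenius series of $\DR_n^{(m)}$ is $\nabla^me_n$, where $\nabla$ is the Macdonald eigenoperator \cite{Ha}, \cite[Section 6]{HHLRU}. An element of $O(2)$ with eigenvalues $q,t$ acts with the corresponding specialization of this series. We use two specializations due to Garsia and Haiman \cite{GH}.

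At $t=1/q$, the series $q^{m\binom n2}\nabla^me_n$ is the Frobenius characteristic of
\begin{equation}\label{tq}
w\mapsto\det(w)\,\frac{\det(1-q^{mn+1}w)}{\det(1-qw)},
\end{equation}
with determinants taken on $V$.

At $t=1$ it is a sum over the sequences $a_1,\dots,a_n$ with $a_1=0$ and $0\leq a_{j+1}\leq a_j+m$. Such a sequence contributes $q^{\sum a_j}\prod e_k$, with one factor for each maximal run of $k$ entries increasing in steps of $m$. Remove the first run, of length $k$, and cut the remainder before each new strict minimum. This leaves possibly empty sequences of the same kind, raised by $mk-1,\dots,1,0$. So $A(z)=1+\sum_{n\geq1}z^n\,\nabla^me_n|_{t=1}$ satisfies
\begin{equation}\label{t1}
A(z)=\sum_{k\geq0}e_kz^kq^{m\binom k2}\prod_{j=0}^{mk-1}A(q^jz).
\end{equation}
From now on we set $q=-1$ in $A(z)$, and write $A_n$ for its coefficients.

\begin{lem}\label{side}
Let $\gamma\in\Dih_N$ be a reflection preserving a side of the polygon. The function $w\mapsto\tr\big((w,\gamma)\,|\,\widetilde H_{n-2}(\CPF^{(m)})\big)$ has Frobenius characteristic $(-1)^{m\binom n2}A_n$.
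\end{lem}

\begin{proof}
Consider a $\gamma$-stable dissection. The number of its labellings fixed by $(w,\gamma)$ is a class function of $w$. Its Frobenius characteristic has a factor $h_k$ for each stable cell with $mk+2$ sides, and a factor $p_2[h_k]$ for each exchanged pair of such cells. Multiply this product by $(-1)^{o+1}$, where $o$ is the number of orbits of diagonals, and let $S_n$ be the sum over all stable dissections. The extra sign treats the preserved side as one more diagonal. By the Lefschetz fixed point theorem, the characteristic that we want is $(-1)^nS_n$. Put $S(z)=1+\sum_{n\geq1}S_nz^n$.

Let $H(y)=\sum h_ky^k$ and $E(y)=\sum e_ky^k$. We use the subscripts $0$ and $1$ for their even and odd parts. Let $Q(z)$ be the signed generating function for what can be attached to an exchanged pair of sides. Removing the first pair of cells gives
\[
Q=1-\sum_{k\geq1}p_2[h_k]z^{2k}Q^{mk+1}.
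\]
Since $\sum p_2[h_k]y^{2k}=H(y)H(-y)$, this says that
\begin{equation}\label{Q}
Q=E(y)E(-y),\qquad\text{where }y=zQ^{m/2}.
\end{equation}
This equation determines $Q$. It also gives $H(y)=E(y)/Q$.

Now remove the cell on the preserved side of a stable dissection. If $mk$ is even, its other sides form $mk/2$ exchanged pairs and one preserved side. If $mk$ is odd, they form $(mk+1)/2$ exchanged pairs. So $S=1-S\,(H(y)-1)$ for even $m$, and $S=1-S\,(H_0(y)-1)-\sqrt Q\,H_1(y)$ for odd $m$. That is,
\[
S=E(-y)\quad(m\text{ even}),\qquad
S=\frac{Q-\sqrt Q\,E_1(y)}{E_0(y)}\quad(m\text{ odd}).
\]

Suppose that $m$ is even, and put $R=A(z)A(-z)$. Equation \eqref{t1} reads $A=E(zR^{m/2})$. So $R$ satisfies \eqref{Q}, and $R=Q$. Hence $A(z)=S(-z)$.

Suppose that $m$ is odd. Put $\tilde A(z)=A(-iz)$, $R=\tilde A(z)\tilde A(-z)$ and $\tilde y=zR^{m/2}$. Equation \eqref{t1} reads
\[
\tilde A=E_0(\tilde y)-i\,\tilde A\,E_1(\tilde y)/\sqrt R,
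\qquad\text{so}\qquad
\tilde A=\frac{E_0(\tilde y)}{1+iE_1(\tilde y)/\sqrt R}.
\]
Multiplying by the same identity at $-z$ gives $R=E_0(\tilde y)^2-E_1(\tilde y)^2$. This is \eqref{Q}, so $R=Q$ and $\tilde y=y$. It follows that
\[
\tilde A=\frac{Q-i\sqrt Q\,E_1(y)}{E_0(y)}.
\]
Thus $\tilde A$ and $S$ have the same even part, and the odd part of $\tilde A$ is $i$ times that of $S$. So $S_n=(-1)^{\lceil n/2\rceil}A_n$.

In both cases $S_n=(-1)^{n+m\binom n2}A_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeA}]
We compare characters. Let $\zeta=e^{2\pi ia/N}$. By Theorem \ref{char}(1) and \eqref{tq}, the trace of $(w,\zeta)$ on homology is its trace on $\DR_n^{(m)}$ multiplied by
\[
\zeta^{\,n-1+m\binom n2}=\zeta^{(n-1)N/2}=(-1)^{a(n-1)}.
\]
This is the value of $\Sigma$. For a reflection preserving a side, the required identity is Lemma \ref{side}. Multiplying a reflection by a generating rotation does not change its eigenvalues, so it does not change the trace on $\DR_n^{(m)}$. By Theorem \ref{char}(2) it multiplies the trace on homology by $(-1)^{n-1}$. This accounts for all reflections.
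\end{proof}

For example, let $n=3$ and $m=1$. A reflection of the pentagon preserves three dissections: the empty one, one with a single diagonal, and one triangulation. They give
\[
h_3-h_1h_2-h_1p_2=-(s_3+s_{21}-s_{111}),
\]
which is $-\nabla e_3$ at $(q,t)=(1,-1)$. For $m=1$, taking $\mathfrak S_n$-invariants in Theorem \ref{typeA} shows that $\Sigma$ is the character of $\Dih_{n+2}$ on the homology of the cluster complex. No other linear character can take its place.

We end with two questions that the proofs leave open. Outside type A, Josuat-Verg\`es suggests using Gordon's bigrading \cite{Go} on $L$. We do not prove that version. By Theorem \ref{char}, it is now equivalent, up to the sign twist, to a statement about $L$ alone: that Gordon's bigraded character at $(1,-1)$ is the signature character. Theorems \ref{char} and \ref{typeA} prove the corresponding identity for $\nabla^me_n$. Finally, Theorem \ref{main} compares the Euler characteristics of fixed point sets. We do not know whether it comes from an equivariant homotopy equivalence between $\CPF^{(m)}$ and $F$.

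\end{document}
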